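\documentclass{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cI}{{\mathcal I}}

\begin{document}

\title{On completeness of the Fredholm determinant representation of conjugate nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Doliwa expressed the $\tau$-function of a conjugate net constructed by the
non-local $\bar\partial$-dressing method as a Fredholm determinant. We remove
the assumption that the net comes from that construction. Every smooth conjugate
net given near a compact convex set, or more generally near a compact
$\ell_1$-convex set, is obtained from a smooth compactly supported
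$\bar\partial$ datum. Its $\tau$-function is the Fredholm determinant times an
explicit Gaussian factor, and the wave functions span all solutions of its linear
problem. No analyticity, decay or smallness is assumed. For three-dimensional
nets these statements hold on a connected compact set if and only if the set is
$\ell_1$-convex.
\end{abstract}

\section{Introduction}

A conjugate net \cite{Darboux} is a map ${\mathbf r}(u)$, $u=(u_1,\dots,u_N)$,
$N\geq 3$, whose mixed derivatives $\partial_i\partial_j{\mathbf r}$ lie in the
span of $\partial_i{\mathbf r}$ and $\partial_j{\mathbf r}$. One writes
$\partial_i{\mathbf r}=h_i{\mathbf X}_i$, where each component of the vectors
${\mathbf X}_i$ solves the linear problem
\begin{equation} \label{eq:lin}
\partial_k X_i=\beta_{ik}X_k,\qquad k\ne i,
\end{equation}
and the Lam\'e coefficients $h_j$ solve the adjoint problem
\begin{equation} \label{eq:adj}
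\partial_k H_j=H_k\beta_{kj},\qquad k\ne j.
\end{equation}
The rotation coefficients $\beta_{ij}$ obey the Darboux equations
\begin{equation} \label{eq:Darboux}
\partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad k\ne i,j.
\end{equation}
We include here the case $i=j$, which defines the potentials $\beta_{ii}$. They
derive from a single non-vanishing function,
\begin{equation} \label{eq:tau}
\partial_i\log\tau=-\beta_{ii},
\end{equation}
known \cite{DMMMS} to be the geometric counterpart of the $\tau$-function of the
multicomponent Kadomtsev--Petviashvili hierarchy. Throughout the paper the
variables $u_i$ are real, functions are complex valued, and solutions are of
class $C^\infty$. ``Near $\Omega$'' means on some open neighbourhood of $\Omega$.

Zakharov and Manakov \cite{ZakMa} constructed solutions of \eqref{eq:Darboux}
from a non-local $\bar\partial$ problem (see also \cite{BogdanovManakov}).
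Doliwa \cite{Doliwa-cn} identified the $\tau$-function of these solutions with
the Fredholm determinant of that problem. Analogous theorems were later proved
for quadrilateral lattices \cite{Doliwa-ql}, for the Hirota--Miwa system
\cite{Doliwa-Des} and for local matrix $\bar\partial$ problems \cite{BGO}. They
all start from a $\bar\partial$ datum, and they leave open which solutions have
one.

In the opposite direction there is the inverse scattering theory of Nizhnik
\cite{Nizhnik} and Kaup \cite{Kaup}, which treats solutions defined on the whole
space and decaying at infinity. For orthogonal nets, Zakharov's dressing
\cite{Zakharov} contains enough functional parameters, and Ganzha \cite{Ganzha}
proved local density of the solutions generated by Ribaucour transformations.
A net given on a ball, however, has neither scattering data nor a full set of
Goursat data. In general a net also cannot be continued regularly to a box, where
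Goursat data would be available. For example, let $N=3$ and
\begin{equation*}
\beta_{ij}=\frac{1}{3-u_1-u_2-u_3},\qquad
\Omega=\{u\in[0,1]^3:\ u_1+u_2+u_3\leq 2\}.
\end{equation*}
The three faces through the origin lie in $\Omega$ and determine the solution in
the cube, so the singularity at $(1,1,1)$ cannot be avoided.

In this paper we show that \emph{every} conjugate net has a $\bar\partial$ datum,
and hence a Fredholm determinant $\tau$-function, under a condition on the domain
alone. A subset of $\RR^N$ is called \emph{$\ell_1$-convex} \cite{Leinster} if
any two of its points can be joined within it by a path along which every
coordinate is monotone. Convex sets are $\ell_1$-convex, and so are their images
under reparametrizations $u_i\mapsto\phi_i(u_i)$ of the net. Our main result,
Theorem~\ref{th:main}, holds on every compact $\ell_1$-convex set. It also gives
all solutions of \eqref{eq:lin} as superpositions of the wave functions, and may
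be viewed as a nonlinear analogue of the fundamental principle of Ehrenpreis
\cite{Ehrenpreis}. Theorem~\ref{th:sharp} shows that for $N=3$ it fails on every
other connected compact set.

Section~\ref{sec:dbar} fixes the class of $\bar\partial$ data and recalls the
direct construction. In Section~\ref{sec:resolvent} we attach a resolvent kernel
to an arbitrary net, and in Section~\ref{sec:main} we convert this kernel into a
$\bar\partial$ datum. Section~\ref{sec:sharp} deals with necessity of the
condition on the domain, and Section~\ref{sec:concl} contains final remarks.
Two appendices collect the facts that we need on $\ell_1$-convex sets and on the
linear Goursat problem.

\section{The $\bar\partial$-dressing method and the vacuum net}
\label{sec:dbar}

We work in the setting of \cite{ZakMa,Doliwa-cn}. Fix distinct points
$\lambda_i\in\CC$ and non-zero constants $c_i$, and put
\begin{equation*}
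A_i(\lambda)=\frac{c_i}{\lambda-\lambda_i},\qquad
g(\lambda,u)=\exp\sum_{i=1}^N u_iA_i(\lambda),\qquad
g_i=g\,e^{-u_iA_i}.
\end{equation*}
Choose $\sigma>\max_{i\ne j}|A_i(\lambda_j)|$, and let $\Sigma$ be the complement
in $\CC$ of the $2N$ open discs $\{\pm\operatorname{Re}A_i>\sigma\}$. The two
discs with index $i$ touch at $\lambda_i$. A \emph{density} is a function in
$C_c^\infty(\CC)$ supported in $\Sigma$. A \emph{datum} is a function
$S_0\in C_c^\infty(\CC^2)$ supported in $\Sigma\times\Sigma$. Such functions
vanish to infinite order when an argument equals $\lambda_i$. Since $g^{\pm1}$
is bounded on $\Sigma$ for real $u$, both classes are preserved by multiplication
by $g^{\pm1}$ and by $A_i$.

The non-local $\bar\partial$ problem with normalization $\eta$ reads
\begin{equation*}
\bar\partial(\chi-\eta)(\lambda)=\pi\int_\CC g(\lambda,u)^{-1}
S_0(\lambda,\mu)g(\mu,u)\chi(\mu)\,d^2\mu,\qquad (\chi-\eta)(\infty)=0,
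\end{equation*}
where $d^2\mu$ is the area element. It is equivalent to the Fredholm equation
$(1+K)\chi=\eta$ with the kernel
\begin{equation*}
K(\lambda,\mu,u)=\int_\CC
\frac{g(\nu,u)^{-1}S_0(\nu,\mu)g(\mu,u)}{\nu-\lambda}\,d^2\nu .
\end{equation*}
This kernel is smooth and compactly supported in $\mu$. The classical theory
\cite{Smithies} therefore applies, and $D_F(u)=\det(1+K)$ is smooth on $\RR^N$.

Where $D_F\ne0$, let $\chi$ and $\chi_i$ be the solutions with $\eta=1$ and with
$\eta=A_i/g_i(\lambda_i,u)$. The wave functions are $\psi=g\chi$ and
$\psi_i=g\chi_i$, and the net is given by
\begin{equation} \label{eq:dress}
h_j=\lim_{\lambda\to\lambda_j}\psi\,e^{-u_jA_j},\qquad
\beta_{ij}=\lim_{\lambda\to\lambda_j}
\left(\psi_i\,e^{-u_jA_j}-\delta_{ij}A_j\right).
\end{equation}
The datum $S_0=0$ gives the \emph{vacuum net}, for which
\begin{equation*}
\psi_i^0=\frac{A_i\,g}{g_i(\lambda_i,u)},\quad
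\beta^0_{ij}=A_i(\lambda_j)\frac{g_j(\lambda_j,u)}{g_i(\lambda_i,u)}
\ \ (i\ne j),\quad
\beta^0_{ii}=-\sum_{j\ne i}\frac{c_ic_ju_j}{(\lambda_i-\lambda_j)^2}.
\end{equation*}
Its $\tau$-function is
\begin{equation*}
\tau_0(u)=\exp\sum_{i<j}\frac{c_ic_ju_iu_j}{(\lambda_i-\lambda_j)^2}.
\end{equation*}
We shall also use the functions
\begin{equation*}
\psi_j^*(\nu,u)=\frac{g_j(\lambda_j,u)}{(\nu-\lambda_j)g(\nu,u)},\qquad
G(\lambda,\nu,u)=\frac{g(\lambda,u)}{(\nu-\lambda)g(\nu,u)}.
\end{equation*}
Differentiation shows that $\psi^0_i$ and $\psi^*_j$ solve \eqref{eq:lin} and
\eqref{eq:adj} for the vacuum, and that
\begin{equation} \label{eq:dG}
\partial_kG(\lambda,\nu,u)=\psi^0_k(\lambda,u)\,\psi_k^*(\nu,u).
\end{equation}
We identify kernels with integral operators, write
$\langle a,b\rangle=\int_\CC ab\,d^2\lambda$, and put $\Theta=S_0(1+GS_0)^{-1}$.

\begin{proposition}[cf.\ \cite{Doliwa-cn}] \label{prop:direct}
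On the set where $D_F\ne0$ we have
\begin{equation} \label{eq:Theta}
\begin{aligned}
\psi&=g-G\Theta g, &\qquad
h_j&=g_j(\lambda_j,u)-\langle\psi_j^*,\Theta g\rangle,\\
\psi_i&=\psi_i^0-G\Theta\psi_i^0, &
\beta_{ij}&=\beta^0_{ij}-\langle\psi_j^*,\Theta\psi_i^0\rangle .
\end{aligned}
\end{equation}
The functions $\psi_i$, $h_j$, $\beta_{ij}$ and $\tau=\tau_0D_F$ satisfy
\eqref{eq:lin}--\eqref{eq:tau}, and $\partial_i\psi=h_i\psi_i$. More generally,
let $Y$ solve the vacuum linear problem, and let $V(\nu,u)$, of at most power
growth on $\Sigma$ at the points $\lambda_i$, satisfy
$\partial_kV=Y_k\psi^*_k$. Then
\begin{equation} \label{eq:dressY}
X_i=Y_i-\langle V,\Theta\psi_i^0\rangle
\end{equation}
solves \eqref{eq:lin}.
\end{proposition}
\begin{proof}
Since $GS_0=gKg^{-1}$, we have $\psi=(1+GS_0)^{-1}g$ and
$\psi_i=(1+GS_0)^{-1}\psi^0_i$. Moreover,
$e^{-u_jA_j(\lambda)}(Gn)(\lambda)\to\langle\psi^*_j,n\rangle$ as
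$\lambda\to\lambda_j$, for any density $n$. This gives \eqref{eq:Theta}.
By \eqref{eq:dG},
\begin{equation*}
(\partial_k\Theta)f=-\Theta\psi_k^0\,\langle\psi_k^*,\Theta f\rangle,\qquad
\partial_k\log D_F=\langle\psi_k^*,\Theta\psi^0_k\rangle=\beta^0_{kk}-\beta_{kk}.
\end{equation*}
The second identity is \eqref{eq:tau} for $\tau_0D_F$. The first one gives, for
$k\ne i$ and $X$ as in \eqref{eq:dressY},
\begin{equation*}
\partial_kX_i=\left(\beta^0_{ik}-\langle\psi^*_k,\Theta\psi^0_i\rangle\right)
\left(Y_k-\langle V,\Theta\psi^0_k\rangle\right)=\beta_{ik}X_k .
\end{equation*}
The derivatives of the four expressions \eqref{eq:Theta} factorize in the same
way.
\end{proof}

\begin{remark}
In \cite{Doliwa-cn} the identification is stated without the factor $\tau_0$.
This factor is needed, because for $S_0=0$ we have $D_F=1$ while
$\beta^0_{ij}\beta^0_{ji}\ne0$. Its lattice counterpart appears in
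\cite[Theorem~8]{Doliwa-ql}.
\end{remark}

For densities $m$ and $n$ we define the superpositions
\begin{equation} \label{eq:super}
X_i[m]=\langle m,\psi_i\rangle,\qquad
H_j[n]=\langle\psi^*_j,\,n-\Theta Gn\rangle .
\end{equation}
We call the dressing method \emph{complete} on a compact set $\Omega$ if for
every solution $\beta$ of \eqref{eq:Darboux} near $\Omega$ there is a datum with
two properties. First, $D_F\ne0$ on $\Omega$ and \eqref{eq:dress} reproduces
$\beta$ near $\Omega$. Second, each solution of \eqref{eq:lin} near $\Omega$
agrees near $\Omega$ with some $X[m]$.

\section{The linear problem and the resolvent kernel}
\label{sec:resolvent}

In this section $\beta$ is an arbitrary solution of \eqref{eq:Darboux}. Let $\cI$
be the set of coordinate hyperplanes of $\RR^N$. It consists of $N$ copies of
$\RR$, the point $x=(i,s)$ being the hyperplane $\{u_i=s\}$. We write
$\bar u_k=(k,u_k)$ for the hyperplanes through $u$, and $I(U)$ for the set of
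hyperplanes which meet a set $U$. For a base point $o\in\RR^N$ put
\begin{equation*}
\int_o^uf(y)\,dy=\sum_{k=1}^N\int_{o_k}^{u_k}f(k,s)\,ds=\int_\cI P_uf .
\end{equation*}
Thus $P_u$ is multiplication by the signed indicator function of the $N$
intervals between $o_k$ and $u_k$. An operator written to the right of a function
acts through the first argument of its kernel.

\begin{theorem} \label{th:F}
Let $\Omega$ be compact and $\ell_1$-convex, let $o\in\Omega$, and let $\beta$,
$\tau$ solve \eqref{eq:Darboux}, \eqref{eq:tau} near $\Omega$. Then there is a
kernel $F\in C^\infty(\cI\times\cI)$ such that near $\Omega$
\begin{equation} \label{eq:F}
\tau(u)=\tau(o)\det(1-FP_u),\qquad
\beta_{ij}(u)=\left((1-FP_u)^{-1}F\right)(\bar u_i,\bar u_j).
\end{equation}
All solutions of \eqref{eq:lin} and \eqref{eq:adj} near $\Omega$ have the form
\begin{equation} \label{eq:XH}
X_i=\left((1-FP_u)^{-1}f\right)(\bar u_i),\qquad
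H_j=\left(\varphi\,(1-P_uF)^{-1}\right)(\bar u_j),
\end{equation}
with $f,\varphi\in C^\infty(\cI)$. The same holds with $\RR^N$ in place of
$\Omega$.
\end{theorem}

The proof rests on three lemmas. Call an open set $U$ \emph{regular} if it is
connected and simply connected, and all its sections $U\cap x$, $x\in\cI$, are
connected. A \emph{resolvent kernel} on $U$ is a smooth function $R(x,y,u)$ on
$I(U)\times I(U)\times U$ such that
\begin{equation} \label{eq:R}
\partial_kR(x,y,u)=R(x,\bar u_k,u)R(\bar u_k,y,u),\qquad
R(\bar u_i,\bar u_j,u)=\beta_{ij}(u).
\end{equation}
The first equation is the classical rule for differentiating a Fredholm resolvent
with respect to the end points \cite{Bellman,TW}.

The nonlinear problem of finding $R$ can be reduced to a linear one. A \emph{row
family} on $U$ is a smooth family $H(x,u)$, $x\in I(U)$, of solutions of
\eqref{eq:adj} on $U$ with $H_j(\bar u_i,u)=\beta_{ij}(u)$ for all $i,j$. A
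\emph{column family} is a smooth family $X(y,u)$, $y\in I(U)$, of solutions of
\eqref{eq:lin} with $X_i(\bar u_j,u)=\beta_{ij}(u)$. A resolvent kernel provides
both, namely $R(x,\bar u_j,u)$ and $R(\bar u_i,y,u)$.

\begin{lemma} \label{lem:transport}
Let $H$ be a row family on a regular set $U$, and let $o\in U$.

{\rm(a)} For each $f\in C^\infty(I(U))$ the system
\begin{equation} \label{eq:w}
\partial_kw(x,u)=H_k(x,u)\,w(\bar u_k,u),\qquad k=1,\dots,N,
\end{equation}
has a unique smooth solution with $w(\cdot,o)=f$. Uniqueness holds also along
each smooth path. The solution depends smoothly on $o$ and on parameters in $H$
and $f$.

{\rm(b)} The formula $X_i(u)=w(\bar u_i,u)$ defines a bijection from
$C^\infty(I(U))$ onto the solutions of \eqref{eq:lin} on $U$. Its inverse is
\begin{equation} \label{eq:T}
(TX)(x)=X_i(p)-\int_o^p\sum_kH_k(x,u)X_k(u)\,du_k ,
\end{equation}
where $x=(i,s)$, the point $p\in U\cap x$ is arbitrary, and the integral is taken
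along any path in $U$.

{\rm(c)} Let $U'\subset U$ contain $o$ and be a connected open subset of $\RR^N$
or of a coordinate hyperplane. Then $X=0$ on $U'$ if and only if $TX=0$ on
$I(U')$.
\end{lemma}
\begin{proof}
(a) Along a smooth path $\gamma(t)$ starting at $o$, equation \eqref{eq:w} reads
\begin{equation} \label{eq:Volt}
w(x,t)=f(x)+\int_0^t\sum_kH_k(x,\gamma(t'))\,\xi_k(t')\,\dot\gamma_k(t')\,dt',
\end{equation}
where $\xi_k(t)=w(\bar\gamma_k(t),t)$. Putting $x=\bar\gamma_i(t)$ we get a
linear Volterra system for $\xi_1,\dots,\xi_N$ with a smooth kernel. It has a
unique solution, smooth in $t$ and in all parameters, and this solution
determines $w$.

It remains to prove independence of the path. Write the right hand side of
\eqref{eq:w} as $L_k(u)w$. For $k\ne l$ we have
\begin{equation*}
(\partial_kL_l)w=H_k\beta_{kl}\,w(\bar u_l)=
H_k\,H_l(\bar u_k,u)\,w(\bar u_l)=L_kL_lw .
\end{equation*}
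Hence the operators $\partial_k-L_k$ commute. For a smooth family of paths
$\gamma(t,s)$ starting at $o$, the same is then true of
$\nabla_t=\partial_t-\sum_k(\partial_t\gamma_k)L_k$ and
$\nabla_s=\partial_s-\sum_k(\partial_s\gamma_k)L_k$. Thus $\nabla_sw$ is
annihilated by $\nabla_t$ and vanishes at $t=0$, so $\nabla_sw=0$. As $U$ is
simply connected, $w$ depends only on the end point of the path, and it solves
\eqref{eq:w}.

(b) For $k\ne i$ equation \eqref{eq:w} gives
$\partial_kX_i=H_k(\bar u_i,u)X_k=\beta_{ik}X_k$. Conversely, let $X$ solve
\eqref{eq:lin}. The form $\omega=\sum_kH_k(x,u)X_k\,du_k$ is closed by
\eqref{eq:lin} and \eqref{eq:adj}. Its restriction to the connected set $U\cap x$
equals $dX_i$, so \eqref{eq:T} does not depend on $p$. The function
$w=TX+\int_o^u\omega$ is then the only solution of \eqref{eq:w} with
$w(\bar u_i,u)=X_i(u)$.

(c) If $X=0$ on $U'$, compute \eqref{eq:T} along a path in $U'$. If $TX=0$ on
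$I(U')$, the Volterra system along any path in $U'$ is homogeneous.
\end{proof}

\begin{lemma} \label{lem:R}
A regular set which carries a row family or a column family carries a resolvent
kernel.
\end{lemma}
\begin{proof}
Transposition of $\beta$ exchanges the two kinds of families, so let $H$ be a row
family. For $y=(j,s)$ choose $q\in U\cap y$, and let $R(\cdot,y,\cdot)$ be the
solution of \eqref{eq:w} with $R(x,y,q)=H_j(x,q)$. For $k\ne j$ we have
\begin{equation*}
\partial_kH_j(x,u)=H_k(x,u)H_j(\bar u_k,u),
\end{equation*}
so $H_j$ solves \eqref{eq:w} along the connected set $U\cap y$. Therefore
$R(x,y,u)=H_j(x,u)$ on all of $U\cap y$. It follows that $R$ does not depend on
$q$. It is smooth in $y$, since locally $q$ can be chosen to depend smoothly on
$y$. Finally, the identity $H_k(x,u)=R(x,\bar u_k,u)$ turns \eqref{eq:w} into
\eqref{eq:R}.
\end{proof}

The next lemma is the step at which $\ell_1$-convexity enters. It is modelled on
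the attaching lemmas of Cousin and Cartan in complex analysis \cite{GR}. We write
$\Omega^\varepsilon=\Omega+(-\varepsilon,\varepsilon)^N$. For compact
$\ell_1$-convex $\Omega$ this set is regular, by Lemma~\ref{lem:l1} of
Appendix~\ref{app:l1}.

\begin{lemma} \label{lem:glue}
Let a coordinate hyperplane cut a compact $\ell_1$-convex set $\Omega$ into closed
halves $\Omega_\pm$ with $\Omega_0=\Omega_+\cap\Omega_-\ne\emptyset$. If $\beta$
has resolvent kernels near $\Omega_+$ and near $\Omega_-$, then it has one near
$\Omega$.
\end{lemma}
\begin{proof}
Put $U_\alpha=\Omega_\alpha^{3\varepsilon}$ and
$V_\alpha=\Omega_\alpha^{2\varepsilon}$ for $\alpha\in\{+,-,0\}$. For small
$\varepsilon$ there are row families $H^\pm$ and column families $X^\pm$ on
$U_\pm$. By Lemma~\ref{lem:R} it suffices to find a column family on
$\Omega^\varepsilon=\Omega_+^\varepsilon\cup\Omega_-^\varepsilon$. The conditions
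on $X(y,\cdot)$ are affine and involve one $y$ at a time. Using a partition of
unity in $y$, we may therefore restrict $y$ to a small neighbourhood of a given
$y_0\in I(\Omega^\varepsilon)$.

For a base point $o\in V_0$, let $T^\pm$ be the maps \eqref{eq:T} defined by
$H^\pm$, on $U_\pm$ and on $U_0$. Fix $\zeta\in C_c^\infty(I(U_0))$ equal to $1$
on $I(V_0)$. For a solution $Y$ of \eqref{eq:lin} on $U_0$, let $Z^\pm Y$ be the
solution on $U_\pm$ with
\begin{equation*}
T^\pm Z^\pm Y=\zeta\,T^\pm Y ,
\end{equation*}
the right hand side being extended by zero. By Lemma~\ref{lem:transport}(c),
$Z^\pm Y=Y$ on $V_0$. Note that $V_0=V_+\cap V_-$, by \eqref{eq:cap}.

\emph{Case 1: $y_0$ misses $V_0$.} By \eqref{eq:cap}, $y_0$ misses the closure of
one of the sets $\Omega_\pm^\varepsilon$, say of $\Omega_-^\varepsilon$, and so do
all nearby $y$. Then no values are prescribed on $\Omega_-^\varepsilon$. We take
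$X^+(y,\cdot)$ on $\Omega^\varepsilon_+$ and $Z^-X^+(y,\cdot)$ on
$\Omega^\varepsilon_-$.

\emph{Case 2: $y_0$ meets $V_0$.} Choose the base point $o\in V_0\cap y$ so that
it depends smoothly on $y$. For a set $U\subset\RR^N$, let ${\mathcal C}(U)$
consist of the pairs $(x,y)$ of transversal hyperplanes with
$U\cap x\cap y\ne\emptyset$. By \eqref{eq:cap} the two compact sets
${\mathcal C}(\overline{V_\pm})\setminus{\mathcal C}(U_0)$ are disjoint. Let
$\kappa(x,y)$ be a smooth function equal to $1$ on the set with the sign $+$, and
to $0$ on the set with the sign $-$.

For each $y$, the combination $\kappa H^++(1-\kappa)H^-$ is again a row family on
$U_0$, and its map \eqref{eq:T} is $T=\kappa T^++(1-\kappa)T^-$. Abbreviate
$X^\pm=X^\pm(y,\cdot)$. By Lemma~\ref{lem:transport} there is a solution $Y$ on
$U_0$, smooth in $y$, with $TY=\kappa T^+X^++(1-\kappa)T^-X^-$. Equivalently,
\begin{equation} \label{eq:kappa}
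\kappa\,T^+(Y-X^+)+(1-\kappa)\,T^-(Y-X^-)=0 .
\end{equation}
We have $T(Y-X^+)=(1-\kappa)T^-(X^--X^+)$, and $X^-=X^+$ on $U_0\cap y$. Two
applications of Lemma~\ref{lem:transport}(c) give $Y=X^+=X^-$ on $U_0\cap y$.
Hence $T^\pm(Y-X^\pm)$ vanishes on $I(U_0\cap y)$.

If $x\in I(U_0)$ meets $V_+\cap y$ but not $U_0\cap y$, then $\kappa(x,y)=1$, and
$T^+(Y-X^+)$ vanishes at $x$ by \eqref{eq:kappa}. The same argument applies to the
other sign. Thus $\zeta\,T^\pm(Y-X^\pm)=0$ on the whole of $I(V_\pm\cap y)$, and
consequently $Z^\pm(Y-X^\pm)=0$ on $V_\pm\cap y$. The solutions
\begin{equation*}
X^\pm+Z^\pm(Y-X^\pm)
\end{equation*}
on $V_\pm$ therefore have the prescribed values on $y$. Both equal $Y$ on $V_0$,
so together they define the required solution $X(y,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:F}]
By Lemma~\ref{lem:Goursat} of Appendix~\ref{app:Goursat} and Lemma~\ref{lem:R},
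a resolvent kernel exists on every open box on which $\beta$ is defined. This
covers the case of $\RR^N$. Suppose that there is none near $\Omega$. Bisect
$\Omega$ across its longest coordinate projection. By Lemma~\ref{lem:glue} there
is none near one of the halves, which is again compact and $\ell_1$-convex.
Repeating this we obtain nested sets shrinking to a point of $\Omega$. Eventually
they lie in a box on which $\beta$ is defined, a contradiction.

So let $R$ be a resolvent kernel on $\Omega^\varepsilon$, and put
$F=R(\cdot,\cdot,o)$. By \eqref{eq:R} the function
\begin{equation} \label{eq:wR}
w(x,u)=f(x)+\int_o^uR(x,y,u)f(y)\,dy
\end{equation}
is the solution of \eqref{eq:w} for the row family $R(x,\bar u_j,u)$, with initial
value $f$. For $f=F(\cdot,y)$ this solution is $R(\cdot,y,u)$, whence
$R=F+RP_uF$. Thus $(1+RP_u)(1-FP_u)=1$. By the Fredholm alternative
$\det(1-FP_u)\ne0$ and $R=(1-FP_u)^{-1}F$. Differentiation of the Fredholm series
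with respect to the end point $u_k$ gives
\begin{equation*}
\partial_k\log\det(1-FP_u)=-R(\bar u_k,\bar u_k,u)=-\beta_{kk}(u),
\end{equation*}
which proves \eqref{eq:F}.

A solution $X$ near $\Omega$ is defined on some $\Omega^\delta$. There
Lemma~\ref{lem:transport}(b) and \eqref{eq:wR} give the first formula in
\eqref{eq:XH}. The second follows by transposition. Finally we extend $F$, $f$
and $\varphi$ by means of a cut-off function equal to $1$ near $I(\Omega)$, which
does not affect the formulas near $\Omega$.
\end{proof}

\section{The $\bar\partial$ datum and the $\tau$-function of an arbitrary net}
\label{sec:main}

We can now state the main result.

\begin{theorem} \label{th:main}
Let $\Omega\subset\RR^N$ be compact and $\ell_1$-convex, and let $h$, $\beta$,
$\tau$ be any solution of \eqref{eq:adj}--\eqref{eq:tau} near $\Omega$. Then
there is a datum $S_0$ such that near $\Omega$
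\begin{equation*}
\tau(u)=\tau_0(u)\,D_F(u),
\end{equation*}
and $h_j$, $\beta_{ij}$ are given by the dressing formulas \eqref{eq:dress}.
Moreover, every solution of \eqref{eq:lin} near $\Omega$ has, near $\Omega$, the
form
\begin{equation*}
X_i(u)=\int_\CC m(\lambda)\,\psi_i(\lambda,u)\,d^2\lambda
\end{equation*}
for some density $m$. In particular, the dressing method is complete on $\Omega$.
\end{theorem}

Since $\partial_i\psi=h_i\psi_i$, each coordinate of the net ${\mathbf r}$ itself
equals $\langle m,\psi\rangle$ for some $m$, up to an additive constant. For the
proof we need first the case of the vacuum.

\begin{lemma} \label{lem:spectral}
Let $B=(-L,L)^N$. There are continuous linear maps $X\mapsto m$ and $H\mapsto n$,
from the solutions on $\RR^N$ of the vacuum problems \eqref{eq:lin} and
\eqref{eq:adj} to densities supported in a fixed compact set, such that
$X_i=\langle m,\psi_i^0\rangle$ and $H_j=\langle\psi^*_j,n\rangle$ on $B$.
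Continuity refers to the $C^\infty$ topologies.
\end{lemma}
\begin{proof}
At the point $u_k=s$ of the $k$-th coordinate axis we have
$\psi^0_k=A_ke^{sA_k}$ and $\psi_k^*=c_k^{-1}A_ke^{-sA_k}$. Put
\begin{equation*}
({\mathcal G}m)(k,s)=\langle m,A_ke^{sA_k}\rangle,
\end{equation*}
and let $J=\{(k,s):|s|\leq L+1\}$. By the uniqueness in Lemma~\ref{lem:Goursat},
it suffices to solve ${\mathcal G}m=f$ for $|s|\leq L$, linearly and continuously
in $f\in C^\infty(J)$.

Take $\rho\in C_c^\infty(-\sigma,\sigma)$ with integral $1$. Take also a smooth
function $\theta$ on $\RR$ which vanishes on $[-t_0,t_0]$ and equals $1$ outside
$[-2t_0,2t_0]$. For smooth $M$ supported in the interior of $J$, put
$\hat M_k(z)=\int M(k,s)e^{-sz}ds$, and define $m_M=\sum_km_k$ by
\begin{equation*}
m_k(\lambda)A_k(\lambda)\,d^2\lambda=\frac{1}{2\pi}\,
\rho(\operatorname{Re}z)\,\theta(\operatorname{Im}z)\,\hat M_k(z)\,d^2z,
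\qquad z=A_k(\lambda).
\end{equation*}
For large $t_0$ the support of $m_k$ lies in $\Sigma$ and close to $\lambda_k$.
Since $\hat M_k$ and its derivatives decrease rapidly in the strip
$|\operatorname{Re}z|\leq\sigma$, the function $m_M$ is a density. Fourier
inversion gives ${\mathcal G}m_M=M+QM$, where
\begin{equation*}
2\pi\,(QM)(l,s)=\int\rho\,(\theta-1)\hat M_l\,e^{sz}\,d^2z+
\sum_{k\ne l}\int\rho\,\theta\,\frac{\hat M_k}{z}\,A_le^{sA_l}\,d^2z .
\end{equation*}
In the $k$-th term of the sum $A_l$ is evaluated at $\lambda_k+c_k/z$, and it is
bounded. The function $\rho\theta/z$ is square integrable. By the Plancherel
theorem and the Cauchy--Schwarz inequality, $Q$ therefore extends to a bounded
map $L^2(J)\to C^r(J)$ for every $r$.

Let $\zeta$ be smooth, supported in the interior of $J$, and equal to $1$ for
$|s|\leq L$. The operator $Q\zeta$ is compact in $L^2(J)$, so the range of
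$1+Q\zeta$ is closed and has finite codimension.

Let ${\mathcal D}\subset\Sigma$ be an open disc. We claim that
${\mathcal G}C_c^\infty({\mathcal D})$ is dense in $L^2(J)$. Indeed, if
$v\in L^2(J)$ annihilates this space, then the entire functions
$e_k(z)=z\int v(k,s)e^{sz}ds$ satisfy $\sum_ke_k(A_k(\lambda))=0$ on
${\mathcal D}$, and hence identically. Letting $\lambda\to\lambda_k$ shows that
$e_k$ is bounded. So $e_k=e_k(0)=0$, and $v=0$.

It follows that there is a finite-dimensional space
${\mathcal M}\subset C_c^\infty({\mathcal D})$ for which the map
$(M,m')\mapsto M+Q\zeta M+{\mathcal G}m'$ sends $L^2(J)\oplus{\mathcal M}$ onto
$L^2(J)$. Let $f\mapsto(M,m')$ be a bounded linear right inverse. For smooth $f$
the function $M=f-Q\zeta M-{\mathcal G}m'$ is smooth and depends continuously on
$f$. The density $m=m_{\zeta M}+m'$ satisfies ${\mathcal G}m=f$ wherever
$\zeta=1$.
\end{proof}

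\begin{proof}[Proof of Theorem \ref{th:main}]
We exhibit the net as a vectorial fundamental transform \cite{TQL}, of infinite
rank, of the vacuum, and then realize this transformation by a datum.

\emph{Step 1: comparison with the vacuum.} Fix $o\in\Omega$ and a box
$B=(-L,L)^N$ containing $\Omega$. Let $F$ and $F^0$ be the kernels of
Theorem~\ref{th:F} for $\beta$ near $\Omega$ and for $\beta^0$ on $\RR^N$. For
$f,\varphi\in C^\infty(\cI)$ put
\begin{equation*}
\tilde f=(1-F^0P_u)^{-1}f,\qquad
\tilde\varphi=\varphi\,(1-P_uF^0)^{-1},\qquad
\Gamma(f,\varphi)=\int_o^u\varphi(x)\tilde f(x)\,dx .
\end{equation*}
By \eqref{eq:w} and \eqref{eq:wR},
$\partial_k\Gamma(f,\varphi)=\tilde f(\bar u_k)\tilde\varphi(\bar u_k)$.

Expand a smooth periodic extension of the restriction of $F-F^0$ to $I(B)^2$ in a
double Fourier series, and split each coefficient into two square roots. This
gives
\begin{equation*}
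F(x,y)-F^0(x,y)=\sum_{p=1}^\infty f_p(x)\varphi_p(y),\qquad x,y\in I(B),
\end{equation*}
where $\sum f_p$ and $\sum\varphi_p$ converge absolutely in $C^\infty(\cI)$. The
matrix $\Gamma$ with entries $\Gamma_{pq}=\Gamma(f_p,\varphi_q)$ is then
absolutely summable. Near $\Omega$ we have
\begin{equation} \label{eq:det-Gamma}
\det(1-FP_u)=\det(1-F^0P_u)\det(1-\Gamma),
\end{equation}
so that $E=(1-\Gamma)^{-1}$ exists there. Formulas \eqref{eq:F} and \eqref{eq:XH}
become
\begin{align}
\beta_{ij}&=\beta^0_{ij}+\sum_{p,q}\tilde\varphi_q(\bar u_j)E_{qp}
\tilde f_p(\bar u_i), \label{eq:beta-E}\\
X_i&=\tilde f(\bar u_i)+\sum_{p,q}\Gamma(f,\varphi_q)E_{qp}\tilde f_p(\bar u_i).
\label{eq:X-E}
\end{align}
For finite sums these are the usual identities for a perturbation of finite rank.
They pass to the limit because the kernels converge uniformly and the matrices
converge in the norm $\sum_{p,q}|\Gamma_{pq}|$. The same justification applies to
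\eqref{eq:D-Gamma} below.

\emph{Step 2: the constants of integration.} Let $m[f]$ and $n[\varphi]$ be the
densities which Lemma~\ref{lem:spectral} assigns to the vacuum solutions
$\tilde f(\bar u_i)$ and $\tilde\varphi(\bar u_j)$. By \eqref{eq:dG} the
difference $\langle m[f],Gn[\varphi]\rangle-\Gamma(f,\varphi)$ is constant on
$B$. Thus $m_p=m[f_p]$ and $n_q=n[\varphi_q]$ satisfy on $B$
\begin{equation} \label{eq:mn}
\langle m_p,\psi^0_i\rangle=\tilde f_p(\bar u_i),\quad
\langle\psi^*_j,n_q\rangle=\tilde\varphi_q(\bar u_j),\quad
\langle m_p,Gn_q\rangle=\Gamma_{pq}+C_{pq},
\end{equation}
with a constant, absolutely summable matrix $C$. We need $1+C$ to be invertible,
and we arrange this with densities which contribute only to the constants.

Take a disc in $\Sigma$ disjoint from the supports of all densities used so far,
and a non-zero smooth function $b$ with compact support in it. Let $a$ be the
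multiple of the complex conjugate of $\bar\partial b$ for which
$\pi\langle a,\bar\partial b\rangle=1$. We call $m'=\bar\partial a$,
$n'=\bar\partial b$ a \emph{null pair}. Both densities annihilate functions
holomorphic in the disc, in particular $\psi^0_i$ and $\psi^*_j$. By the
Cauchy--Pompeiu formula, for any densities $m$ and $n$,
\begin{equation} \label{eq:null}
\langle m',Gn\rangle=\pi\langle a,n\rangle,\qquad
\langle m,Gn'\rangle=-\pi\langle m,b\rangle,\qquad
\langle m',Gn'\rangle=1 .
\end{equation}
Take null pairs $m'_p,n'_p$, $p=1,\dots,r$, in disjoint discs. For $p,q\leq r$
replace $m_p$ by $m_p+m_p'$ and $n_q$ by $n_q-\sum_{p\leq r}C_{pq}n_p'$. Then
\eqref{eq:mn} still holds, with the first $r\times r$ block of $C$ replaced by
zero. For large $r$ we get $\sum_{p,q}|C_{pq}|<1$, so $W=(1+C)^{-1}$ exists and
has bounded entries.

\emph{Step 3: the datum.} Define
\begin{equation*}
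S_0(\nu,\mu)=-\sum_{p,q}n_q(\nu)\,W_{qp}\,m_p(\mu).
\end{equation*}
The series converges in $C^\infty$ with supports in a fixed compact set, so $S_0$
is a datum. By \eqref{eq:mn} and the identity $1-W(\Gamma+C)=W(1-\Gamma)$, near
$\Omega$ we have
\begin{equation} \label{eq:D-Gamma}
D_F=\det W\,\det(1-\Gamma),\qquad
\Theta(\nu,\mu)=-\sum_{p,q}n_q(\nu)\,E_{qp}\,m_p(\mu).
\end{equation}
Comparison with \eqref{eq:det-Gamma} shows that $\tau_0D_F$ is a non-zero constant
multiple of $\tau$. Comparison of \eqref{eq:Theta} with \eqref{eq:beta-E} shows
that the dressing reproduces $\beta$.

Now let $X$ be a solution of \eqref{eq:lin} near $\Omega$, written in the form
\eqref{eq:X-E}. The differences
$t_q=\langle m[f],Gn_q\rangle-\Gamma(f,\varphi_q)$ are constant and summable.
From \eqref{eq:Theta}, \eqref{eq:mn} and \eqref{eq:D-Gamma} we find
\begin{equation*}
X_i[m[f]]=X_i+\sum_p(tE)_p\,\tilde f_p(\bar u_i),\qquad
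X_i[m_q]=\sum_p\left((1+C)E\right)_{qp}\tilde f_p(\bar u_i).
\end{equation*}
Hence $X=X[m]$ for the density $m=m[f]-\sum_q(tW)_qm_q$. The transposed
computation shows that every solution of \eqref{eq:adj} near $\Omega$ has the
form $H[n]$ of \eqref{eq:super}.

\emph{Step 4: the Lam\'e coefficients and the constant factor.} Let $h'$ be the
Lam\'e coefficients which \eqref{eq:dress} assigns to $S_0$. By Step~3,
$h'-h=H[n_*]$ near $\Omega$ for some density $n_*$. Let $m_*$ be a rotationally
symmetric density with integral $1$, supported in an annulus which surrounds the
points $\lambda_i$ and all previous supports. On functions holomorphic on and
outside the annulus, including $\infty$, it acts as evaluation at $\infty$. Thus
$\langle m_*,\psi\rangle=1$ and $\langle m_*,\psi_i\rangle=0$, and
$\langle m_*,Gn\rangle=0$ whenever the annulus surrounds the support of $n$.

Consequently, adding $n_*(\nu)m_*(\mu)$ to $S_0$ leaves $D_F$ and $\psi_i$
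unchanged, and replaces $\psi$ by $\psi-G(n_*-\Theta Gn_*)$. The new Lam\'e
coefficients are $h'-H[n_*]=h$.

Finally add $c\,n'(\nu)m'(\mu)$, where $m',n'$ is one more null pair and
$c\ne-1$. The functions $\psi$ and $\psi_i$ are holomorphic in its disc, so they
do not change. By \eqref{eq:null} the determinant is multiplied by $1+c$. A
suitable $c$ gives $\tau=\tau_0D_F$.
\end{proof}

\begin{remark}
The support of the datum has to reach the points $\lambda_i$ in general. If it
stays away from them in both variables, then $D_F$ is an entire function of $u$.
\end{remark}

\section{The domains of completeness}
\label{sec:sharp}

A \emph{coordinate section} of $\Omega$ is a subset obtained by fixing some of the
variables. Its dimension is the number of the remaining variables. The empty set
counts as connected.

\begin{theorem} \label{th:sharp}
Let $\Omega\subset\RR^N$ be compact and connected.

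{\rm(a)} For $N=3$ the dressing method is complete on $\Omega$ if and only if
$\Omega$ is $\ell_1$-convex.

{\rm(b)} For any $N$, the set $\Omega$ is $\ell_1$-convex if and only if the
method is complete on $\Omega$ and, in the remaining variables, on each of its
coordinate sections of dimension at least three.
\end{theorem}

The obstructions are described by the following lemma.

\begin{lemma} \label{lem:nec}
If the dressing method is complete on a compact set $\Omega$, then all coordinate
sections of $\Omega$ of codimension one and two are connected.
\end{lemma}
\begin{proof}
Suppose that a section splits into disjoint non-empty compact sets $\Pi_1$ and
$\Pi_2$, and choose disjoint open neighbourhoods $O_1$ and $O_2$ of these sets.
Consider a smooth function of the fixed variables, supported close enough to
their fixed values. By compactness, taking this function on $O_1$ and zero
elsewhere gives a smooth function near $\Omega$. We say that the function is
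\emph{placed on} $O_1$.

\emph{Codimension one.} Let the section be $\Omega\cap\{u_1=s_1\}$, and pick
$p\in\Pi_1$, $q\in\Pi_2$. Take the datum which completeness provides for
$\beta=0$. For any $b(u_1)$ placed on $O_1$, the vector $X=(b,0,\dots,0)$ solves
\eqref{eq:lin}. So $X=X[m]$ near $\Omega$ for some $m$.

Near $\lambda_1$ we have $\psi_1=e^{u_1A_1}(A_1+\varrho)$ with $\varrho(\lambda,u)$
smooth. The function $\varrho$ is holomorphic off $\Sigma$, so its Taylor series
at $\lambda_1$ contains only powers of $\lambda-\lambda_1=c_1/A_1$. Hence, at
$u=p$ and at $u=q$, the function $e^{-s_1A_1}\partial_1^r\psi_1$ is the sum of a
function bounded on $\Sigma$ and of a monic polynomial in $A_1$ of degree $r+1$
without constant term. There are therefore constants $c_{rk}$ and $M_r>0$,
depending only on the datum and on $p$, $q$, such that
\begin{equation*}
\Big|\partial_1^r\psi_1(\lambda,p)-\sum_{k\leq r}c_{rk}\,
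\partial_1^k\psi_1(\lambda,q)\Big|\leq M_r,\qquad
\lambda\in\Sigma\setminus\{\lambda_1,\dots,\lambda_N\}.
\end{equation*}
Integration against $m$ gives $|b^{(r)}(s_1)|\leq M_r\|m\|_{L^1}$ for all $r$.
But by Borel's theorem on Taylor series we can choose $b$ with
$b^{(r)}(s_1)=rM_r$, a contradiction.

\emph{Codimension two.} Let the section be $\Omega\cap\{u_1=s_1,\,u_2=s_2\}$. It
cuts the set $\Omega\cap\{u_1=s_1\}$, which we now know to be connected, into two
closed halves. One of the halves has a connected component $\Omega'$ which meets
both $\Pi_1$ and $\Pi_2$. Otherwise each half, being compact, would split into two
disjoint closed sets containing $\Pi_1$ and $\Pi_2$, and these would disconnect
$\Omega\cap\{u_1=s_1\}$. Say that $\Omega'$ lies in the half $u_2\leq s_2$, the
other case being symmetric. Pick $p\in\Omega'\cap\Pi_1$ and
$q\in\Omega'\cap\Pi_2$.

Let $\beta_{12}=a(u_1)b(u_2-s_2)$ be placed on $O_1$, where $a(s_1)=1$, $b(t)=0$
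for $t\leq0$, and $b(t)>0$ for small $t>0$. Let all other $\beta_{ij}$ vanish.
This is a solution of \eqref{eq:Darboux} near $\Omega$. Suppose that a datum
reproduces it.

Let $Y^t$ be the member of a vacuum column family attached to the hyperplane
$u_2=s_2+t$. On this hyperplane
$\partial_k\psi_2^*=\psi^*_k\beta^0_{k2}=Y^t_k\psi_k^*$ for $k\ne2$. Hence the
potential $V$ of Proposition~\ref{prop:direct} can be normalized to equal
$\psi^*_2$ there. By \eqref{eq:Theta} and \eqref{eq:dressY} we obtain solutions
$X^t$ of \eqref{eq:lin} on a fixed neighbourhood of $\Omega$, smooth in $t$, such
that $X_1^t=\beta_{12}$ for $u_2=s_2+t$.

On the hyperplane $u_1=s_1$ we have $dX^t_1=\beta_{12}X^t_2\,du_2$, and this
differential vanishes at every point of $\Omega'$. By Sard's theorem, applied to
the real and imaginary parts, $X_1^t$ is constant on the connected set $\Omega'$.
So $X_1^t(p)=X_1^t(q)$. With $e_2$ the second basis vector, we get for small $t>0$
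\begin{equation*}
b(t)=X_1^t(p+te_2)-X_1^t(q+te_2)=\int_0^tb(t')\,X_2^t(p+t'e_2)\,dt' .
\end{equation*}
Gronwall's inequality gives $b(t)=0$ for small $t>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Sections of $\ell_1$-convex sets are $\ell_1$-convex, so Theorem~\ref{th:main}
gives completeness in both statements. Conversely, in both cases
Lemma~\ref{lem:nec} shows that all coordinate sections of $\Omega$ are connected.
Then $\Omega$ is $\ell_1$-convex by Lemma~\ref{lem:l1}(b).
\end{proof}

The second part of the proof of Lemma~\ref{lem:nec} does not use the
superpositions $X[m]$. It shows, for example, that near the boundary of a cube in
$\RR^3$ there are solutions of the Darboux equations which have no datum at all.
In more variables a phenomenon of Hartogs type occurs instead, so the sections
cannot be omitted from Theorem~\ref{th:sharp}(b).

\begin{proposition} \label{prop:Hartogs}
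For $N\geq4$ the conclusions of Theorem~\ref{th:main} hold on the boundary
$\Omega$ of the cube $[0,1]^N$.
\end{proposition}
\begin{proof}
The union $\Omega'$ of the facets through the origin is $\ell_1$-convex, since two
of its points can be joined through their coordinatewise minimum. Take a datum
for $\Omega'$, and denote the resulting solution by $\beta'$ and
$\tau'=\tau_0D_F$.

Let $B$ be a thin closed box neighbourhood of the facet $u_1=1$, and let
$e=(1,0,\dots,0)$. As $N\geq4$, one of $u_2,\dots,u_N$ vanishes on each
two-dimensional coordinate plane through $e$. These planes therefore meet $B$
near $\Omega'$, where $\beta'=\beta$. Consider a box $e+t(B-e)$, $0<t\leq 1$, on
which $\tau'\ne0$. Integrate \eqref{eq:Darboux} along the segment joining $u$ to
its projection on the $(u_i,u_j)$-plane through $e$. This gives a homogeneous
linear integral system for $\beta'-\beta$, to which the weighted estimate in the
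proof of Lemma~\ref{lem:Goursat} applies. So $\beta'=\beta$ and $\tau'=\tau$ on
that box.

Since $|\tau|$ is bounded below on $B$ and $\tau'$ is continuous, we can increase
$t$ up to $1$. Solutions of \eqref{eq:lin} or \eqref{eq:adj} which agree near
$\Omega'$ agree on the axes through $e$, and hence on $B$. The other facets are
treated in the same way.
\end{proof}

\section{Conclusion and remarks}
\label{sec:concl}

On compact $\ell_1$-convex sets the determinant formula of \cite{Doliwa-cn},
completed by the factor $\tau_0$, describes all smooth conjugate nets. One
consequence is a real-variable form of the Painlev\'e property. The functions
$D_F$ and $D_F\Theta$ are given by Fredholm series which converge for all real
$u$. Hence for any net near such a set the functions $\tau$, $\tau\beta_{ij}$ and
$\tau h_j$ have smooth continuations to $\RR^N$ which satisfy
\eqref{eq:adj}--\eqref{eq:tau} wherever $\tau\ne0$. The example in the
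Introduction shows that zeros of $\tau$ cannot always be avoided.

Two questions are not settled here.
\begin{enumerate}
\item For $N\geq4$ we do not know whether the necessary condition of
Lemma~\ref{lem:nec} is sufficient for completeness on a single connected set.
\item We have not studied whether, for orthogonal or Egorov nets, the datum can
be chosen to satisfy the corresponding reduction.
\end{enumerate}

\appendix

\section{Elements of $\ell_1$-convexity}
\label{app:l1}

A \emph{box} is a product of intervals, which may be degenerate or unbounded. We
use the following results of Leinster \cite[Sections 1 and 2]{Leinster}.

The intersection of an $\ell_1$-convex set with a box is $\ell_1$-convex, and so
is the Minkowski sum of a closed $\ell_1$-convex set and a box. A closed set is
$\ell_1$-convex if and only if the box spanned by any two distinct points of the
set contains a third point of the set. If $\Omega_\pm$ are closed and their union
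is $\ell_1$-convex, then for every box $B$
\begin{equation} \label{eq:cap}
(\Omega_++B)\cap(\Omega_-+B)=(\Omega_+\cap\Omega_-)+B .
\end{equation}
Replacing some factors of $B$ by $\RR$, we see that an intersection of coordinate
hyperplanes which meets both sets $\Omega_\pm+B$ also meets
$(\Omega_+\cap\Omega_-)+B$. References to \eqref{eq:cap} include this consequence.

\begin{lemma} \label{lem:l1}
Let $\Omega$ be compact.

{\rm(a)} If $\Omega$ is $\ell_1$-convex, then $\Omega^\varepsilon$ is regular.

{\rm(b)} If $\Omega$ and all its coordinate sections are connected, then $\Omega$
is $\ell_1$-convex.
\end{lemma}
\begin{proof}
(a) The set $\Omega^\varepsilon$ and its sections are $\ell_1$-convex, hence
connected. If the diameter of $\Omega$ is less than $\varepsilon$, then
$\Omega^\varepsilon$ is star-shaped. Finitely many bisections reduce any $\Omega$
to such pieces. At each bisection
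$\Omega_+^\varepsilon\cap\Omega_-^\varepsilon=\Omega_0^\varepsilon$ is connected,
so simple connectivity follows by induction from van Kampen's theorem.

(b) Two closed sets with connected union and connected intersection are both
connected. The hypothesis is therefore inherited by the intersection of $\Omega$
with a closed coordinate half-space, and so with any closed box. In particular
the part of $\Omega$ in the box spanned by two of its points is connected, and
it contains a third point.
\end{proof}

\section{The Goursat problem for the linear system}
\label{app:Goursat}

The first statement below goes back to Darboux \cite{Darboux}. We give a proof
because we need it on a whole box and with parameters. By transposition it
applies to \eqref{eq:adj} as well.

\begin{lemma} \label{lem:Goursat}
Let $\beta$ solve \eqref{eq:Darboux} on an open box $B$ of any dimension, and let
$q\in B$ and $f\in C^\infty(I(B))$. Then \eqref{eq:lin} has a unique solution on
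$B$ such that, for each $k$, $X_k(u)=f(\bar u_k)$ on the $k$-th axis through $q$.
It depends smoothly on $q$ and on parameters in $f$. Moreover, $B$ carries a
column family.
\end{lemma}
\begin{proof}
Let $u^{k,t}$ be the point with $k$-th coordinate $u_k$ and with the other
coordinates $q_l+t(u_l-q_l)$. Every solution satisfies
\begin{equation} \label{eq:Goursat}
X_k(u)=f(\bar u_k)+\sum_{l\ne k}(u_l-q_l)\int_0^1(\beta_{kl}X_l)(u^{k,t})\,dt .
\end{equation}
For $d(u)=\sum_l|u_l-q_l|$ we have
$d(u^{k,t})=d(u)-(1-t)\sum_{l\ne k}|u_l-q_l|$. On a compact box, in the norm
$\sup e^{-\Lambda d}|X|$, the integral operator in \eqref{eq:Goursat} therefore
has norm $O(1/\Lambda)$.

Let $D$ denote differentiation with respect to $u$, $q$ and the parameters. When
$D^j$ is applied to the integral, the terms containing $D^jX$ obey the same
estimate, and the other terms contain only lower derivatives of $X$. For large
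$\Lambda$ and small $\delta$ the operator is thus a contraction in the norm
$\sum_{j\leq r}\delta^j\sup e^{-\Lambda d}|D^jX|$. So \eqref{eq:Goursat} has a
unique solution, and this solution is smooth.

Put $\Delta_{kl}=\partial_lX_k-\beta_{kl}X_l$ for $k\ne l$. Equation
\eqref{eq:Goursat} implies $\sum_{l\ne k}(u_l-q_l)\Delta_{kl}=0$. For distinct
$k,l,j$, equation \eqref{eq:Darboux} gives
\begin{equation*}
\partial_j\Delta_{kl}-\partial_l\Delta_{kj}=
\beta_{kj}\Delta_{jl}-\beta_{kl}\Delta_{lj}.
\end{equation*}
The Poincar\'e homotopy formula in the hyperplane $\bar u_k$ now yields
\begin{equation*}
\Delta_{kl}(u)=\sum_{j\ne k,l}(u_j-q_j)\int_0^1t\,
(\beta_{kj}\Delta_{jl}-\beta_{kl}\Delta_{lj})(u^{k,t})\,dt ,
\end{equation*}
and the same estimate shows that $\Delta_{kl}=0$.

Finally, for $y=(j,s)$ let $q(y)$ be the point $q$ with its $j$-th coordinate
replaced by $s$. Let $X(y,\cdot)$ be the solution with $X_k=\beta_{kj}$ on the
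$k$-th axis through $q(y)$, for every $k$. On $B\cap y$ the differences
$X_k-\beta_{kj}$, $k\ne j$, solve the linear problem in $N-1$ variables with zero
data, so they vanish. Then $X_j-\beta_{jj}$ is constant on $B\cap y$, and it
vanishes at $q(y)$. Thus $X$ is a column family.
\end{proof}

\end{document}
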